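\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgsp}{\mathfrak{gsp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\title[Galois images for noncongruence subgroups]
 {A short proof of Scholl's theorem on $\ell$-adic representations
  attached to noncongruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
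\subjclass[2020]{11F80 (Primary); 11G18, 20G05 (Secondary)}

\begin{document}
\begin{abstract}
Scholl showed that three noncongruence subgroups of the modular group
give rise, in every even dimension $k$, to $\ell$-adic representations
of $\Gal(\Qbar/\Q)$ with open image in $GSp_k(\Ql)$. His proof depends
on the classification of simple Lie algebras. We give a short proof
which uses no classification and has no cases. After conjugation, the
Hodge--Tate cocharacter singles out one matrix entry of the logarithm
of local monodromy. This yields a transvection, and the conjugates of
that transvection generate the symplectic group.
\end{abstract}
\maketitle

\section{Introduction}

Let $\G$ have finite index in $PSL_2(\Z)$, and let $k\ge2$ be even.
Parabolic cohomology associates to the cusp forms of weight $k+2$ on
$\G$ an $\ell$-adic representation of the absolute Galois group of a
number field $K_\G$ \cite{S1,S3}. Its quotient by the part coming from
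the smallest congruence subgroup containing $\G$ is the
\emph{primitive part} $\rho^\prim_{\ell,k,\G}$.

This note concerns three groups studied by Scholl in \cite{S3,S4}:
\begin{align*}
\G_{52}&=\left\langle \mat1501,\ \mat0{-1}10,\ \mat2312\right\rangle,\\
\G_{43}&=\left\langle \mat1401,\ \mat2111,\ \mat1{-1}2{-1}\right\rangle,\\
\G_{711}&=\left\langle \mat1701,\ \mat0{-1}10,\ \mat3{-4}1{-1},\
  \mat{-1}{-4}13\right\rangle.
\end{align*}
For each of them $K_\G=\Q$ \cite[\S4.9]{S3}, and the space $V$ of
$\rho^\prim_{\ell,k,\G}$ has dimension $k$. It is the realisation of a
motive of Hodge type $(k+1,0)^{k/2}+(0,k+1)^{k/2}$ \cite{S2,S3}. Hence
it is pure of weight $k+1$ \cite{De}, and Hodge--Tate with the two
weights $0$ and $-k-1$ \cite{Fa}. Duality provides a perfect
alternating Galois-equivariant pairing $V\otimes V\to\Ql(-k-1)$.

Like \cite{S4}, we start from these general properties and from the
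following earlier computation of local monodromy \cite[\S4]{S3}.

\begin{thm}\label{local}
Put $p=7$ if $\G$ is $\G_{52}$ or $\G_{43}$, and $p=2$ if
$\G=\G_{711}$. For every even $k\ge2$ and every prime $\ell\ne p$,
some element of the inertia group $I_p$ acts on $V$ as a unipotent
operator $X$ with $(X-1)^{k-1}\ne0$.
\end{thm}

Let $C$ be the completion of $\Qbar_\ell$, and let
$G_{k,\G}\subset GSp_{k/C}$ denote the identity component of the
Zariski closure of the image of $\rho^\prim_{\ell,k,\G}$. Our purpose
is to give a simpler proof of the main theorem of \cite{S4}.

\begin{thm}\label{main}
For $\G$, $k$ and $\ell$ as in Theorem~\ref{local}, one has
$G_{k,\G}=GSp_{k/C}$.
\end{thm}

In particular the image of Galois is open in $GSp_k(\Ql)$.

The proof in \cite{S4} first lists all the semisimple subalgebras of
$\fsl_k$ that contain a nilpotent element with one Jordan block, and
then uses the Hodge--Tate weights to discard one entry of the list. We
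use the two pieces of local information together. In a suitable basis
$\log X$ is upper triangular with no zero on its superdiagonal, and a
conjugate of the Hodge--Tate cocharacter is diagonal with weights
$a,\dots,a,b,\dots,b$. The superdiagonal entry at the passage from $a$
to $b$ is then a weight component of $\log X$ all by itself, so
$\Lie G_{k,\G}$ contains a matrix of rank one. A single commutator
identity finishes the proof.

\section{Number-theoretic part}

Here we deduce Theorem~\ref{main} from a statement about algebraic
groups, to be proved in \S3. Let
$\rho\colon\Gal(\Qbar/\Q)\to GL(V)$ be a continuous representation on
a $\Ql$-vector space of dimension $k$. Put $V_C=V\otimes C$, and let
$G\subset GL(V_C)$ be the identity component of the Zariski closure of
the image. Following \cite{S4}, we isolate three hypotheses.

\begin{itemize}
\item[(H1)] There is an integer $w$ such that, at almost every prime
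  $q$, $\rho$ is unramified and the eigenvalues of geometric Frobenius
  are algebraic, with all complex absolute values equal to $q^{w/2}$.
\item[(H2)] At $\ell$, $\rho$ is Hodge--Tate and has exactly two
  distinct weights.
\item[(H3)] For some prime $p\ne\ell$, the group $\rho(I_p)$ contains
  a unipotent element $X$ with a single Jordan block.
\end{itemize}

The representations of Theorem~\ref{main} satisfy all three. Put
$N=\log X$, a nilpotent operator with a single Jordan block. The
Zariski closure of the group generated by $X$ is the connected group
$\{\exp tN\}$, so $X\in G$ and $N\in\Lie G$. Write $\chi$ for the
cyclotomic character. We need three standard facts.

\begin{itemize}
\item[(a)] If $F$ is the image of a geometric Frobenius element
  $\Frob_p$ of the decomposition group at $p$, then $NF=pFN$. Indeed,
  a power of $X$ lies in the image of any open subgroup of $I_p$, so
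  $N$ is a multiple of Grothendieck's monodromy operator
  \cite[Appendix]{ST}.
\item[(b)] A continuous character $\Gal(\Qbar/\Q)\to\Ql^*$ which is
  Hodge--Tate at $\ell$ has the form $\epsilon\chi^n$, with $n\in\Z$
  and $\epsilon$ of finite order \cite[Chapter III]{Se1}.
\item[(c)] The Hodge--Tate grading of $V_C$ is the weight
  decomposition of a cocharacter $\zeta\colon\Gm\to G$
  \cite[\S1.4]{Se2}.
\end{itemize}

The first step is a condensed form of Scholl's weight argument
\cite[Proposition~3]{S4}.

\begin{prop}\label{irred}
Under (H1)--(H3), the group $G$ acts irreducibly on $V_C$.
\end{prop}

\begin{proof}
For $0\le j\le k$ put $V_j=\ker N^j\subset V$, a subspace of dimension
$j$. A nonzero $G$-stable subspace of $V_C$ of dimension $m$ is killed
by $N^m$, so it equals $V_m\otimes C$. The image of $\rho$ normalises
$G$, and so permutes the $G$-stable subspaces of dimension $m$.
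Therefore $V_m$ is a subrepresentation of $V$.

By (a), $F$ preserves every $V_j$, and if it acts on $V_1$ by $\alpha$
then it acts on $V_j/V_{j-1}$ by $\alpha p^{j-1}$. The character
$\det V_m$ is Hodge--Tate, so by (b) and (H1) it equals
$\epsilon\chi^{-mw/2}$ with $\epsilon$ of finite order. Evaluating at
$\Frob_p$ gives
\[
\alpha^m p^{m(m-1)/2}=\epsilon(\Frob_p)\,p^{mw/2}.
\]
Hence $\alpha^2p^{m-1-w}$ is a root of unity. The same holds with $k$
in place of $m$, since $V_k=V$ is also a subrepresentation. Thus
$p^{k-m}$ is a root of unity, and $m=k$.
\end{proof}

The statement about algebraic groups is as follows.

\begin{prop}\label{group}
Let $W$ be a finite-dimensional vector space over an algebraically
closed field of characteristic zero, with a nondegenerate alternating
form $\psi$. Let $G\subset GSp(W)$ be a closed connected subgroup
acting irreducibly on $W$. Suppose that $G$ contains a unipotent
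element $X$ with a single Jordan block, and has a cocharacter $\zeta$
with exactly two weights on $W$. Then $G\supset Sp(W)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{irred} and (c), Proposition~\ref{group} applies to
$G=G_{k,\G}$ and $W=V_C$. So $G\supset Sp_{k/C}$. Also $G$ contains
the image of an open subgroup of $\Gal(\Qbar/\Q)$, on which the
multiplier $\chi^{-k-1}$ takes infinitely many values. The multiplier
therefore maps $G$ onto $\Gm$, and $G=GSp_{k/C}$.
\end{proof}

Openness of the image follows at once. If $\mathfrak h$ is its Lie
algebra as an $\ell$-adic Lie group, then $\mathfrak h\otimes C$ is
normalised by $G$, so is an ideal of $\fgsp_k$. It contains $N\ne0$,
hence the simple algebra $\fsp_k$. It is larger than $\fsp_k$ because
the multiplier has infinite image.

In \cite{S4} the role of Proposition~\ref{group} is played by a
classification theorem of Katz \cite[Chapter 11]{Ka}. It is reproved
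there, following a suggestion of Grojnowski, by means of the
Jacobson--Morozov theorem, the Clebsch--Gordan formula, Kostant's
theorem on exponents, and tables of exponents and dimensions for the
simple Lie algebras. Scholl also mentions an earlier case-by-case
proof through minuscule representations, whose connection with two
Hodge--Tate weights is explained in \cite{Se2}. None of this is needed
below, and we do not reprove Katz's theorem.

The proof has two steps. The first, Lemma~\ref{rankone}, begins with
the fact that consecutive weights of $W$ differ by roots. This is
familiar from the theory of the principal $SL_2$ (for which see
\cite{Gr}), but we have not found the conclusion drawn from it here in
the literature. The second step, Lemma~\ref{transv}, is classical. It
is a form of the lemma behind the Kazhdan--Margulis theorem
\cite[5.10--5.11]{De}, and the commutator identity we use is the usual
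one; see also \cite{GQS} and \cite[Lemma 6.4]{LW}. We include its
short proof.

\section{Lie-theoretic part}

Keep the hypotheses of Proposition~\ref{group}, and put $k=\dim W$ and
$\g=\Lie G$. The group $G$ is reductive, since the vectors fixed by
its unipotent radical form a nonzero $G$-stable subspace. We use only
the basic facts about Borel subgroups and roots of a reductive group
\cite{Bo}.

\begin{lem}\label{rankone}
The Lie algebra $\g$ contains a nilpotent endomorphism of rank one.
\end{lem}

\begin{proof}
Choose a Borel subgroup $B=TU$ of $G$ containing $X$, where $T$ is a
maximal torus and $U$ is the unipotent radical of $B$. The positive
roots are the weights of $T$ on $\Lie U$. Every cocharacter of $G$ is
conjugate to a dominant cocharacter of $T$, and conjugation does not
change its weights on $W$. So we may assume that $\zeta$ takes values
in $T$ and that $\langle\beta,\zeta\rangle\ge0$ for all positive roots
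$\beta$.

By the Lie--Kolchin theorem, $W$ has a basis in which $B$ is upper
triangular and $T$ is diagonal, say with characters
$\lambda_1,\dots,\lambda_k$. The elementary matrix $E_{ij}$ then has
weight $\lambda_i-\lambda_j$. The matrix $N=\log X\in\Lie U$ is
strictly upper triangular and $N^{k-1}\ne0$, so every entry
$N_{i,i+1}$ is nonzero. As $\Lie U$ is stable under $T$, it contains
each weight component of $N$. Hence
\[
\beta_i=\lambda_i-\lambda_{i+1}\qquad(1\le i<k)
\]
are all positive roots.

The integers $\langle\lambda_i,\zeta\rangle$ are therefore
nonincreasing in $i$. They take exactly two values, so there is
exactly one index $d$ with $\langle\beta_d,\zeta\rangle\ne0$. Suppose
that $E_{ij}$, with $i<j$, has weight $\beta_d$, that is,
\[
\beta_i+\beta_{i+1}+\dots+\beta_{j-1}=\beta_d.
\]
Pairing with $\zeta$ shows that $i\le d<j$. A nonempty sum of positive
roots is never zero, so cancelling $\beta_d$ gives $(i,j)=(d,d+1)$.
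The component of $N$ of weight $\beta_d$ is thus $N_{d,d+1}E_{d,d+1}$,
and $E_{d,d+1}\in\g$.
\end{proof}

\begin{lem}\label{transv}
If $\g$ contains a nilpotent endomorphism of rank one, then
$\g\supset\fsp(W)$.
\end{lem}

\begin{proof}
For $u,v\in W$ define endomorphisms of $W$ by
\[
t_u(x)=\psi(u,x)u,\qquad s_{u,v}(x)=\psi(u,x)v+\psi(v,x)u.
\]
The bilinear map $s$ gives the usual isomorphism
$\Sym^2W\simeq\fsp(W)$, under which the elements of rank one are the
$t_u$ with $u\ne0$. Direct substitution gives
\begin{equation}\label{comm}
[t_u,t_v]=\psi(u,v)\,s_{u,v}.
\end{equation}

A nilpotent element of $\fgsp(W)$ has trace zero, and so lies in
$\fsp(W)$. Hence $t_e\in\g$ for some $e\ne0$. For $g\in G$, the
conjugate $gt_eg^{-1}$ is a nonzero multiple of $t_{ge}$, so
$t_u\in\g$ for every $u$ in the orbit $O=Ge$.

This orbit spans $W$, because $G$ acts irreducibly, and it is an
irreducible variety, because $G$ is connected. The pairs
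$(u,v)\in O\times O$ with $\psi(u,v)\ne0$ therefore form a nonempty,
hence dense, open subset. By \eqref{comm}, the closed condition
$s_{u,v}\in\g$ holds on this subset, and so on all of $O\times O$. By
bilinearity it holds on $W\times W$.
\end{proof}

The two lemmas give $\fsp(W)\subset\g$. As $Sp(W)$ is connected and
the characteristic is zero, $Sp(W)\subset G$. This proves
Proposition~\ref{group}, and with it Theorem~\ref{main}.

\end{document}
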